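\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Factorization norms and monochromatic submatrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a one-page proof of the theorem of Balla, Hambardzumyan and Tomon that a Boolean matrix of $\gamma_2$-norm at most $\gamma$ has a monochromatic submatrix on a $2^{-O(\gamma^3)}$ fraction of its rows and columns. The proof consists of one extremal choice, Jensen's inequality and one derivative. It improves the bound to $2^{-O(\gamma^2)}$ and applies directly to the normalized trace norm.

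By a separate and somewhat longer extremal argument, we also obtain the optimal bound $2^{-O(\gamma)}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{factorization} of a real $m\times n$ matrix $M$ is a system of vectors $u_1,\dots,u_m,v_1,\dots,v_n$ in some $\RR^d$ with $M_{i,j}=\langle u_i,v_j\rangle$ for all $i,j$. The $\gamma_2$-norm records how short these vectors can be made:
$$\gamma_2(M)=\min\ \max_{i,j}\|u_i\|\,\|v_j\|,$$
the minimum running over all factorizations. We call a submatrix \emph{monochromatic} if all of its entries are equal.

In their study of dimension-free bounds in communication complexity, Hambardzumyan, Hatami and Hatami \cite{HHH} conjectured that bounded $\gamma_2$-norm forces a Boolean matrix to have a monochromatic submatrix of linear size. Balla, Hambardzumyan and Tomon \cite[Theorem 1.1]{BHT} proved this, retaining a $2^{-O(\gamma^3)}$ fraction of the rows and of the columns when $\gamma_2(M)\leq\gamma$. Our main purpose is to give a much simpler proof of their theorem. It also yields a better exponent.

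\begin{theorem}[Main theorem]\label{thm:main}
Every $m\times n$ Boolean matrix $M$ with $\gamma_2(M)\leq\gamma$ has a monochromatic submatrix with at least $e^{-50\gamma^2}m$ rows and at least $e^{-50\gamma^2}n$ columns.
\end{theorem}

The same proof covers the two extensions given in \cite[Corollaries 1.2 and 1.3]{BHT}, where the respective bounds are $2^{-O(\gamma^3)}$ and $2^{-\gamma^{O(\gamma)}}$. Below, $\|M\|_{\tr}$ is the \emph{trace norm}, that is, the sum of the singular values.

\begin{corollary}\label{cor:trace}
For $\gamma\geq 1$, Theorem \ref{thm:main} remains true under the weaker hypothesis $\|M\|_{\tr}\leq\gamma\sqrt{mn}$.
\end{corollary}

\begin{corollary}\label{cor:integer}
For $\gamma\geq 1$, every integer matrix $M$ with $\gamma_2(M)\leq\gamma$ has a monochromatic submatrix on a $(2\gamma)^{-O(\gamma^2)}$ fraction of its rows and of its columns.
\end{corollary}

The idea is to give a vector $x$ the weight $e^{-K\|x\|^2}$, and to choose the heaviest among all factorizations of all submatrices of $M$. Most of the row weight is then carried by short vectors, and it turns out that the short vectors represent at most two different rows.

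\subsection{Earlier work}
The proof in \cite{BHT} has three layers. First, the matrix is made sparse by an iterated discrepancy argument, based on Grothendieck's inequality and a lemma of Sudakov and Tomon \cite{ST}. Next, a second iteration projects the factorization along so-called brilliant rows and columns, until the $\gamma_2$-norm of a large submatrix drops by $\Omega(1/\gamma)$. Finally, these two procedures are alternated $O(\gamma^2)$ times. We know of no other proof of their bound. The qualitative statement also follows from the theorem of Beke, Goh, Hatami, Jaffe and Naylor \cite{BGHJN} that $M$ is a signed sum of boundedly many blocky matrices, where $2^{O(\gamma^4)}$ summands suffice \cite{BGHJN,Car}. However, passing to a monochromatic submatrix (see \cite[Lemma 3.5]{HHH}) costs a constant factor for each summand, so this route gives a doubly exponential bound.

Our proof has no sparsification and no iteration, and it uses no result of these papers. It does keep one idea of \cite{BHT}: after deleting the columns whose vectors are not orthogonal to a given direction, one can project this direction out of every row vector. This operation is the limit $\lambda\to0$ in the proof of Lemma \ref{lemma:key}, and the vanishing of a derivative replaces the search for a brilliant row. A different potential was optimized over factorizations by Goh and Hatami \cite{GH}. Maximizing a Gaussian weight under linear deformations is an idea familiar from the work of Regev and Stephens-Davidowitz \cite{RS} on lattices.

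\subsection{The optimal exponent}
By \cite[Theorem 1.4]{BHT}, for $\gamma\geq 3$ there are $n\times n$ Boolean matrices of $\gamma_2$-norm at most $\gamma$ in which every monochromatic square submatrix has at most $2^{-\gamma+3}n$ rows. A second extremal argument, which is not needed for any of the results above, matches this construction. Like \cite[Theorem 5.2]{BHT}, it also determines the color of the submatrix.

\begin{theorem}\label{thm:sharp}
Let $\gamma\geq 1$. Suppose that an $m\times n$ Boolean matrix $M$ has at most $mn/2$ ones and satisfies $\|M\|_{\tr}\leq\gamma\sqrt{mn}$. Then $M$ has an all-zeros submatrix with at least $e^{-1000\gamma}mn$ entries.
\end{theorem}

Exchanging zeros and ones raises the trace norm by at most $\sqrt{mn}$. Hence the best possible fraction in Theorem \ref{thm:main} and Corollary \ref{cor:trace} is $2^{-\Theta(\gamma)}$ for large $\gamma$. As a Boolean matrix of rank $r$ has trace norm at most $\sqrt{rmn}$, we also recover the monochromatic submatrix of density $2^{-O(\sqrt r)}$ found in \cite{ST}.

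For matrices of the form $f(x+y)$ with $x,y\in\mathbb{F}_2^k$, the exponent $O(\gamma^2)$ is due to Shpilka, Tal and Volk \cite{STV}, and the exponent $O(\gamma)$ to Tsang, Wong, Xie and Zhang \cite{TWXZ}. The proof of Theorem \ref{thm:sharp} adapts two ideas from these Fourier analytic arguments: testing the quadratic identity satisfied by a Boolean function at the top of the spectrum, and tracking the bias along with the norm.

\medskip
\textbf{Organization.} Section \ref{sect:prelim} recalls three elementary facts. Section \ref{sect:main} contains the whole proof of Theorem \ref{thm:main}, followed by the two corollaries. Theorem \ref{thm:sharp} is proved in Section \ref{sect:sharp}.

\section{Preliminaries}\label{sect:prelim}

For matrices, we write $\langle X,Y\rangle=\tr(XY^T)$ and $\|X\|_F^2=\langle X,X\rangle$. Let $M$ be a real $m\times n$ matrix. Of the following standard facts, the main theorem uses only the first.
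\begin{enumerate}
\item[(P1)] If $\gamma_2(M)\leq\gamma$, then rescaling gives a factorization with $\|u_i\|^2,\|v_j\|^2\leq\gamma$ for all $i,j$. In particular, $|M_{i,j}|\leq\gamma$.
\item[(P2)] If $\|M\|_{\tr}\leq\gamma\sqrt{mn}$, then some factorization has $\frac1m\sum_i\|u_i\|^2\leq\gamma$ and $\frac1n\sum_j\|v_j\|^2\leq\gamma$. Indeed, if $M=O_1\Sigma O_2^T$ is a singular value decomposition, take the rows of $(m/n)^{1/4}O_1\Sigma^{1/2}$ and of $(n/m)^{1/4}O_2\Sigma^{1/2}$.
\item[(P3)] If $M=UV$, then $\|M\|_{\tr}\leq\|U\|_F\|V\|_F\leq\frac12(\|U\|_F^2+\|V\|_F^2)$. In particular, $\|M\|_{\tr}\leq\gamma_2(M)\sqrt{mn}$.
\end{enumerate}

\section{Large monochromatic submatrices}\label{sect:main}

This section contains the proof of Theorem \ref{thm:main}. Fix a real $m\times n$ matrix $M$, a dimension $d$ in which $M$ has a factorization, and a number $K>0$.

\begin{definition}
A \emph{partial factorization} consists of sets $A\subset[m]$, $B\subset[n]$ and vectors $(u_i)_{i\in A}$, $(v_j)_{j\in B}$ in $\RR^d$ with $M_{i,j}=\langle u_i,v_j\rangle$ on $A\times B$. Its \emph{weight} is the product $RC$, where
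$$R=\sum_{i\in A}e^{-K\|u_i\|^2}\qquad\text{and}\qquad C=\sum_{j\in B}e^{-K\|v_j\|^2}.$$
A \emph{random row} is $i\in A$ with probability $e^{-K\|u_i\|^2}/R$, and a \emph{random column} is $j\in B$ with probability $e^{-K\|v_j\|^2}/C$.
\end{definition}

The supremum of the weights is positive, and it is attained. Indeed, a maximizing sequence has a subsequence along which $A$ and $B$ are fixed and each vector either converges or tends to infinity in norm. The terms of the latter vectors tend to $0$, so we may discard their indices and pass to the limit.

The key lemma says that at a maximum, the column vectors cannot put much weight on a hyperplane through the origin, unless they are close to it on average.

\begin{lemma}\label{lemma:key}
In a partial factorization of maximum weight, a random column $j$ satisfies
$$\PP\big(\langle z,v_j\rangle=0\big)\leq\exp\big(-K\,\E\langle z,v_j\rangle^2\big)\qquad\text{for every unit vector }z\in\RR^d.$$
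\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemma \ref{lemma:key}]
We may assume that $M\neq0$, so $\gamma\geq1$. Let $K=24\gamma$ and $\delta=e^{-2K\gamma}$. The factorization in (P1) has weight at least $\delta mn$. Take a partial factorization of maximum weight in the same dimension. As $RC\geq\delta mn$, $R\leq m$ and $C\leq n$, we have $R\geq\delta m$ and $|B|\geq C\geq\delta n$. Let $S=\{i\in A:\|u_i\|^2\leq3\gamma\}$. Then
$$|S|\geq R-me^{-3K\gamma}\geq\delta m/2.$$

Suppose that the rows $r,s\in S$ differ somewhere on $B$, and let $t>0$ be the probability that they differ in a random column. We have $\langle u_r-u_s,v_j\rangle=M_{r,j}-M_{s,j}$ and $0<\|u_r-u_s\|^2\leq12\gamma$. So Lemma \ref{lemma:key}, applied in the direction of $u_r-u_s$, gives
\begin{equation}\label{eq:gap}
1-t\leq e^{-Kt/(12\gamma)}.
\end{equation}
The right-hand side is $e^{-2t}$, which is less than $1-t$ on $(0,2/3]$, by convexity and because $e^{-4/3}<1/3$. Therefore $t>2/3$.

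Three Boolean rows cannot pairwise differ with probability more than $2/3$, as in each column at most two of the three pairs differ. Hence $M[S\times B]$ has at most two distinct rows, and one of them occurs at least $\delta m/4$ times. This row is constant on at least $\delta n/2$ columns. Since $\delta/4\geq e^{-50\gamma^2}$, we are done.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:key}]
For a random row $i$ and a random column $j$, let $X=K\langle z,u_i\rangle^2$ and $Y=K\langle z,v_j\rangle^2$. Given $\lambda>0$, multiply the $z$-component of every row vector by $\sqrt\lambda$, and divide the $z$-component of every column vector by $\sqrt\lambda$. This preserves the products $\langle u_i,v_j\rangle$, and it multiplies $R$ by $\E e^{(1-\lambda)X}$ and $C$ by $\E e^{(1-1/\lambda)Y}$. By Jensen's inequality and maximality,
$$\varphi(\lambda):=e^{(1-\lambda)\E X}\cdot\E e^{(1-1/\lambda)Y}\leq \E e^{(1-\lambda)X}\cdot\E e^{(1-1/\lambda)Y}\leq1=\varphi(1).$$
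Thus $0=\varphi'(1)=\E Y-\E X$. Letting $\lambda\to0$, we get $e^{\E Y}\,\PP(Y=0)\leq1$.
\end{proof}

This completes the proof of the main theorem. The corollaries need only small changes.

\begin{proof}[Proof of Corollary \ref{cor:trace}]
Apart from ensuring $\gamma\geq1$, the bound on $\gamma_2(M)$ served only to provide a factorization of weight at least $e^{-2K\gamma}mn$. By Jensen's inequality, (P2) also provides one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:integer}]
By (P1), the entries take at most $k=2\lfloor\gamma\rfloor+1\geq3$ values. Follow the proof of Theorem \ref{thm:main} with $K=36\gamma\ln k$. Distinct integers differ by at least $1$, so \eqref{eq:gap} still holds, and it now reads $1-t\leq k^{-3t}$. As before this forces $t>2/3$, and hence $1-t<k^{-2}$. Among any $k+1$ rows, every column has an agreeing pair, so some pair agrees with probability at least $1/\binom{k+1}{2}\geq k^{-2}$. Thus $M[S\times B]$ has at most $k$ distinct rows. We get a monochromatic submatrix with at least $\delta m/(2k)$ rows and $\delta n/k$ columns, where $\delta=k^{-72\gamma^2}$.
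\end{proof}

\section{All-zeros submatrices of optimal size}\label{sect:sharp}

We turn to Theorem \ref{thm:sharp}. Above, we deformed the factorization in a single direction, and this required $K$ to be of order $\gamma$. We now deform it in all directions at once, which allows $K$ to be a constant, provided that we also penalize the density of ones. Throughout this section, $M$ is as in Theorem \ref{thm:sharp}, $K=100$ and $L=1000\gamma$.

Given probability distributions $\mu$ on $[m]$ and $\nu$ on $[n]$, draw $i\sim\mu$ and $j\sim\nu$ independently. Define $N$ by
$$M_{i,j}=p+a_i+b_j+N_{i,j},\qquad\text{where}\quad p=\E M_{i,j},\quad a_i=\E_jM_{i,j}-p,\quad b_j=\E_iM_{i,j}-p.$$
Then $a$, $b$, and every row and column of $N$ have mean zero. Let $T=T(\mu,\nu)$ be the trace norm of the matrix $(\sqrt{\mu_i\nu_j}\,N_{i,j})$. If $M_{i,j}=\alpha_i+\beta_j+\langle x_i,y_j\rangle$ on the support of $\mu\times\nu$, for some numbers $\alpha_i,\beta_j$ and vectors $x_i,y_j$, then $N_{i,j}=\langle x_i-\E x,y_j-\E y\rangle$ on this support. In this case, (P3) gives
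\begin{equation}\label{eq:T}
T\leq\tfrac12\big(\E\|x_i\|^2+\E\|y_j\|^2\big).
\end{equation}

Let $H$ denote entropy with natural logarithms, and fix $(\mu,\nu)$ maximizing the continuous function
$$F(\mu,\nu)=H(\mu)+H(\nu)-KT-L\sqrt p.$$
Let $A$ and $B$ be the supports of $\mu$ and $\nu$, so $H(\mu)+H(\nu)\leq\ln(|A||B|)$. The uniform distributions have $p\leq1/2$, and they have $T\leq\gamma$ by (P2) and \eqref{eq:T}. Comparing with them, we see that the maximizer satisfies
\begin{equation}\label{eq:budget}
\ln\frac{mn}{|A||B|}+KT+L\sqrt p\leq K\gamma+\frac{L}{\sqrt2}<0.81L.
\end{equation}
Consequently $|A||B|\geq e^{-L}mn$, $T\leq L/K$ and $p\leq2/3$. It remains to show that $p=0$, so assume for contradiction that $p>0$.

The singular value decomposition of $(\sqrt{\mu_i\nu_j}\,N_{i,j})_{i\in A,j\in B}$ gives vectors $u_i,v_j\in\RR^k$ with $N_{i,j}=\langle u_i,v_j\rangle$ on $A\times B$ and
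$$\E u_iu_i^T=\E v_jv_j^T=\Sigma=\diag(\sigma_1,\dots,\sigma_k),\qquad \sigma:=\sigma_1\geq\dots\geq\sigma_k\geq0,\qquad\tr\Sigma=T.$$
Norms and inner products of functions on $A$ and on $B$ are taken in $L^2(\mu)$ and $L^2(\nu)$, respectively. For $f:A\to\RR$ and $g:B\to\RR$, put
$$P_f=\E f_iu_iu_i^T\qquad\text{and}\qquad Q_g=\E g_jv_jv_j^T.$$
The next lemma is the second derivative test for $F$.

\begin{lemma}\label{lemma:second}
If $f:A\to\RR$ and $g:B\to\RR$ have mean zero and $Z$ is a symmetric $k\times k$ matrix, then
$$K\big(\langle Z,P_f+Q_g\rangle-\sigma\|Z\|_F^2\big)+\frac{L}{\sqrt p}\,\E f_ig_jN_{i,j}+\frac{L}{4p^{3/2}}\big(\langle f,a\rangle-\langle g,b\rangle\big)^2\leq\|f\|^2+\|g\|^2.$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:sharp} assuming Lemma \ref{lemma:second}]
We make three choices of the triple $(f,g,Z)$.

First, the triple $(a,0,0)$ gives $\|a\|^2\leq4p^{3/2}/L\leq4p/L$, and symmetrically $\|b\|^2\leq4p/L$. By orthogonality,
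$$\frac{\sigma L}{K}\geq\sigma T\geq\sum_{\ell=1}^k\sigma_\ell^2=\E N_{i,j}^2=p(1-p)-\|a\|^2-\|b\|^2\geq\frac p3-\frac{8p}{L}\geq\frac p4.$$
Writing $\eta=\sqrt{\sigma/K}$, we conclude that
\begin{equation}\label{eq:ab}
\sigma\geq\frac{Kp}{4L}>0\qquad\text{and}\qquad\|a\|,\|b\|\leq4\eta.
\end{equation}

Second, for any $f$ and $g$ of mean zero, the triples $(f,0,P_f/(2\sigma))$ and $(0,g,Q_g/(2\sigma))$ give
\begin{equation}\label{eq:PQ}
\|P_f\|_F\leq2\eta\|f\|\qquad\text{and}\qquad\|Q_g\|_F\leq2\eta\|g\|.
\end{equation}

Third, from now on let $f_i$ and $g_j$ be the first coordinates of $u_i/\sqrt\sigma$ and $v_j/\sqrt\sigma$. Then
\begin{equation}\label{eq:singular}
\|f\|=\|g\|=1,\qquad\E_jN_{i,j}g_j=\sigma f_i,\qquad\E_iN_{i,j}f_i=\sigma g_j.
\end{equation}
In particular, $f$ and $g$ have mean zero, and $\E f_ig_jM_{i,j}=\E f_ig_jN_{i,j}=\sigma$. The triple $(f,g,0)$ gives $L\sigma\leq2\sqrt p$. Together with \eqref{eq:ab}, this shows that $\sqrt p\leq8/K$. Hence $p\leq1/K$, that is, $p\sigma\leq\eta^2$.

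Finally, we use that $M_{i,j}=M_{i,j}^2$. Expanding the square, and then applying \eqref{eq:singular} and the identity $N_{i,j}^2=\langle u_iu_i^T,v_jv_j^T\rangle$, we obtain
\begin{align*}
\sigma&=\E f_ig_j\,(N_{i,j}+p+a_i+b_j)^2\\
&=\langle P_f,Q_g\rangle+2p\sigma+2\sigma\,\E a_if_i^2+2\sigma\,\E b_jg_j^2+2\langle f,a\rangle\langle g,b\rangle.
\end{align*}
Here, $\sigma\E a_if_i^2$ and $\sigma\E b_jg_j^2$ are the top left entries of $P_a$ and $Q_b$, so each is at most $8\eta^2$ by \eqref{eq:ab} and \eqref{eq:PQ}. The same two estimates bound the first and last terms, and therefore
$$\sigma\leq(4+2+16+16+32)\eta^2=0.7\sigma.$$
This is impossible, as $\sigma>0$. So $p=0$, and $M[A\times B]$ is the required all-zeros submatrix.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:second}]
For small $|t|$, the distributions $\mu^t_i=(1+tf_i)\mu_i$ and $\nu^t_j=(1-tg_j)\nu_j$ have supports $A$ and $B$. The sum $h(t)$ of their entropies satisfies $h''(0)=-\|f\|^2-\|g\|^2$. The density of ones becomes
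$$p(t)=p+t\big(\langle f,a\rangle-\langle g,b\rangle\big)-t^2\,\E f_ig_jN_{i,j},$$
so $q(t)=\sqrt{p(t)}$ satisfies
$$q''(0)=-\frac{\E f_ig_jN_{i,j}}{\sqrt p}-\frac{(\langle f,a\rangle-\langle g,b\rangle)^2}{4p^{3/2}}.$$
Next, apply \eqref{eq:T} to $(\mu^t,\nu^t)$ with $x_i=e^{-tZ/2}u_i$ and $y_j=e^{tZ/2}v_j$. This gives
$$T(\mu^t,\nu^t)\leq\tau(t):=\tfrac12\tr\big(e^{-tZ}(\Sigma+tP_f)\big)+\tfrac12\tr\big(e^{tZ}(\Sigma-tQ_g)\big),$$
with equality at $t=0$. Moreover,
$$\tau''(0)=\tr(Z^2\Sigma)-\langle Z,P_f+Q_g\rangle\leq\sigma\|Z\|_F^2-\langle Z,P_f+Q_g\rangle.$$
The smooth function $G=h-K\tau-Lq$ satisfies $G(t)\leq F(\mu^t,\nu^t)\leq F(\mu,\nu)=G(0)$. Hence $G''(0)\leq0$, and substituting the three second derivatives proves the lemma.
\end{proof}

\end{document}
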